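# Attractive metal in a high magnetic field: exact squeezing solution and its destruction by arbitrarily weak anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parquet equation is studied for a three-dimensional metal whose electrons occupy the lowest Landau level and attract each other. Numerical work has indicated that the vertex squeezes self-similarly without diverging, and that the resulting non-Fermi liquid is a stable phase. We obtain the scaling function in closed form, $-48J_3(\kappa\rho)/(\kappa\rho)^3$ with $\kappa^6=576\pi$. Its perturbations with angular momentum $\ell$ have the leading exponent $\ell(\ell-2)/6$, which is positive for all $\ell\ge3$. For the full nonlinear equation we prove that, if the isotropic vertex obeys the squeezing law, then a generic anisotropy of arbitrarily small strength $\epsilon$ makes the vertex diverge at the logarithmic scale $\xi_c\simeq(2\sqrt2/9\pi)\ln^{3/2}(1/|\epsilon|)$. A weak nearest-neighbor attraction on a square lattice is sufficient. Thus the squeezing solution does not describe a stable phase.

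---

When a magnetic field confines the electrons of a three-dimensional metal to the lowest Landau level, the density-wave (DW) and superconducting (SC) loops are both logarithmic. They must then be summed together in the parquet approximation [1]. Yakovenko [2] integrated the parquet equation numerically. For attraction he found no transition, but a vertex whose transverse range shrinks as $\ln^{-1/6}(\omega_c/T)$, and he proposed this "squeezing" solution as a new universality class. Recently Manoj, Peri, and Alicea [3] extended the computation to derivative interactions, spin, a higher Landau level, and broken rotation symmetry. Their numerical evidence led them to conclude that the liquid is a stable phase as long as magnetic translations (equivalently, dipole moments) are conserved. To our knowledge, both the scaling function and its stability have been studied only numerically.

In this paper we find the scaling function and its exponents exactly. We then show that the liquid is unstable against anisotropic interactions that conserve magnetic translations, and we calculate the resulting transition scale with its coefficient. The proof concerns the full parquet equation. Its only input is the squeezing law for the *isotropic* vertex, which is the numerical result of Ref. [2] and is not proved here. The conclusion that squeezing cannot be stable needs no input: either the law fails for a given isotropic interaction, or it fails for interactions arbitrarily close to it.

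Let us recall the equation [1,2]. Transverse lengths are measured in units of the magnetic length $l_H$, and $\xi=|g|\ln(\omega_c/T)/(2\pi)^3v_Fl_H^2$, where $g$ is the coupling constant. The vertex obeys

$$\partial_\xi\gamma({\bf r},\xi)=\int d^2r'\,\gamma({\bf r}',\xi)\,\gamma({\bf r}-{\bf r}',\xi)\,(1-e^{i{\bf r}\wedge{\bf r}'}).\tag{1}$$

The value $\gamma(0,\xi)$ is conserved. Contact attraction corresponds to $\gamma({\bf r},0)=-e^{-r^2/2}$. The squeezing law states that, at large $\xi$,

$$\gamma({\bf r},\xi)\simeq\gamma_c(r\xi^{1/6}),\qquad\gamma_c(0)=-1.\tag{2}$$

Following Ref. [2], we obtain the equation for $\gamma_c$ by expanding the exponential in Eq. (1). The linear term is odd under ${\bf r}'\to{\bf r}-{\bf r}'$ and drops out. The quadratic term is local in the Fourier transform $\Gamma({\bf k})=\int d^2r\,e^{i{\bf k\cdot r}}\gamma({\bf r})$:

$$\partial_\xi\Gamma=\det(\partial^2\Gamma/\partial k_i\partial k_j).\tag{3}$$

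Substituting $\Gamma=\xi^{-1/3}\Gamma_c(k\xi^{-1/6})$ gives $(\Gamma_c'^2+k^2\Gamma_c/3)'=0$. We require $(1+r)\gamma_c$ to be integrable, so that $\Gamma_c$ is continuously differentiable, $\Gamma_c'(0)=0$, and $\Gamma_c(\infty)=0$. Then

$$\Gamma_c'^2=-k^2\Gamma_c/3 .$$

It follows that $\Gamma_c\le0$, and that $\Gamma_c$ is strictly monotonic on every interval where it is negative. Such an interval cannot have zeros at both ends, so there is only one, $0\le k<\kappa$. Integration gives a profile of the Barenblatt type [4], which is the unique solution in this class:

$$\Gamma_c(k)=-\frac{(\kappa^2-k^2)_+^2}{48},\qquad\gamma_c(\rho)=-\frac{48J_3(\kappa\rho)}{(\kappa\rho)^3},\qquad\kappa^6=576\pi.\tag{4}$$

Here $x_+=\max(x,0)$, and $\kappa$ is fixed by $\gamma_c(0)=-\kappa^6/576\pi$.

The three constants that enter the correlation functions of Ref. [2] are therefore

$$\begin{aligned}\Gamma_0&=-\Gamma_c(0)=(3\pi^2)^{1/3}\approx3.09,\\ \Gamma_1&=\tfrac12\nabla^2\Gamma_c(0)=(\pi/3)^{1/3}\approx1.02,\\ \Gamma_2&=\textstyle\int\gamma_c^2\,d^2\rho=3\Gamma_0/5\approx1.86.\end{aligned}\tag{5}$$

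The numerical values reported there are 3.1, 1.1, and 1.9. The second of them was defined by an integral that, according to Eq. (4), converges only conditionally.

Let us now linearize Eq. (3) about this solution. Put $\rho=k/\kappa\xi^{1/6}$ and $\delta\Gamma=\xi^{\lambda-1/3}F(\rho)e^{i\ell\vartheta}$, so that $\xi^\lambda$ measures the relative size of the perturbation. For $\rho<1$ one finds

$$12\xi\,\partial_\xi\delta\Gamma=(1-\rho^2)\,\partial_\rho^2\delta\Gamma+(1-3\rho^2)\left(\rho^{-1}\partial_\rho+\rho^{-2}\partial_\vartheta^2\right)\delta\Gamma,\tag{6}$$

where $\partial_\xi$ is taken at fixed $\bf k$. The angular diffusion coefficient is negative for $\rho^2>1/3$. The equation for $F$ is

$$12\lambda F=(1-\rho^2)\left(F''+F'/\rho-\ell^2F/\rho^2\right)+(2\ell^2+4)F.$$

This operator is triangular on the functions $\rho^{\ell+2n}(1-\rho^2)$ and symmetric with the weight $\rho/(1-\rho^2)$. Hence its eigenfunctions are $F=\rho^\ell(1-\rho^2)P_n^{(\ell,1)}(1-2\rho^2)$, where $P_n^{(\ell,1)}$ are Jacobi polynomials, and

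$$\lambda_{\ell n}=\frac{\ell^2+2-2(n+1)(n+\ell+1)}{6},\qquad\lambda_{\ell0}=\frac{\ell(\ell-2)}6.\tag{7}$$

Both $F$ and the radial flux $(1-\rho^2)F'$ vanish at $\rho=1$, so these solutions can be continued by zero.

Four values are dictated by the symmetries of Eq. (1), and they check the calculation:

- $\lambda_{00}=0$ corresponds to rescaling $g$.
- $\lambda_{01}=-1$ corresponds to shifting $\xi$.
- $\lambda_{10}=-1/6$ corresponds to shifting $\bf k$.
- $\lambda_{20}=0$ corresponds to an area-preserving deformation.

No isotropic mode grows, in agreement with the stability against isotropic derivative terms found in Ref. [3]. However, square and hexagonal anisotropies grow as $\xi^{4/3}$ and $\xi^4$. Since the exponents (7) are unbounded, Eq. (3) cannot determine the outcome. We therefore return to Eq. (1) and make no further use of Eqs. (6) and (7).

It is convenient to set $t=\pi\xi$ and $u({\bf z},t)=-\Gamma(\sqrt2\,{\bf z},\xi)/\pi$. We regard the real function $u$ as the Weyl symbol [5] of an operator $U$, with $[z_1,z_2]=i$. This operator is minus the interaction of a Cooper pair. Its matrix elements between the oscillator states $|m\rangle$ are the pseudopotentials, which are nondiagonal in the anisotropic case [6]. Equation (1) becomes

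$$\dot u=B(u)\equiv u\star u-u^2,\tag{8}$$

where $u\star u$ is the symbol of $U^2$. Contact attraction is $U=|0\rangle\langle0|$, that is, $u=2e^{-z^2}$. Below we identify operators with their symbols.

We use the scalar product $\langle u,v\rangle=\int\bar uv\,d^2z/2\pi={\rm Tr}\,U^\dagger V$ with its norm $\|u\|$. We also use the supremum norm $\|u\|_\infty$, the operator and trace norms, and $\|u\|_W=\int|\gamma|\,d^2r/\pi$. They satisfy

$$\begin{gathered}\|u\|_\infty,\ \|U\|_{\rm op}\le\|u\|_W,\qquad\|u\|_\infty\le2\|U\|_{\rm tr},\\ \|u\star v\|\le\|UV\|_{\rm tr}\le\|u\|\,\|v\|.\end{gathered}\tag{9}$$

Thus $B$ is a bounded quadratic map on $L^2\cap L^\infty$, and Eq. (8) has a unique solution there until its norm diverges. Since $d\|u\|/dt\le(\|u\|_\infty+\|U\|_{\rm op})\|u\|$, a divergence means that the DW amplitude $\|u\|_\infty$ or the SC amplitude $\|U\|_{\rm op}$ is unbounded.

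In these variables the solution (4) reads

$$u_*=af({\bf z}/R),\qquad f({\bf y})=(1-y^2)_+^2,\qquad a=(3/t)^{1/3},\qquad R^2=6/a.$$

We shall also need

$$I(t)=\int_0^ta\,dt'=\frac{R^4}8=\frac32\,\Gamma_0\,\xi^{2/3}.$$

By the squeezing law we mean precisely the following. The isotropic solution $u$ exists for all $t$, and the asymptotic form (2) holds together with its first derivative in $t$:

$$\|u-u_*\|_W+t\|\dot u-\dot u_*\|_W=o(a),\qquad\|u\|^2+t^2\|\dot u\|^2=O(a).\tag{10}$$

No rate of convergence is assumed.

Let us perturb the initial vertex to $u(0)+\epsilon\delta$, with a real $\delta\in L^2\cap L^\infty$. Suppose that there is a sequence $\ell\to\infty$, with bounded ratios of consecutive terms, along which the matrix elements of $\delta$ satisfy

$$\sum_{m\ge1}|\delta_{m,m+\ell}|^2=o(|\delta_{0\ell}|^2),\qquad\ln|\delta_{0\ell}|=o(\ell^2).\tag{11}$$

Our main result is the following. *Under conditions (10) and (11), the solution of Eq. (1) diverges for every sufficiently small $\epsilon\ne0$, of either sign, at*

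$$\xi_c=\frac{2\sqrt2}{9\pi}\,\ln^{3/2}\frac1{|\epsilon|}\;[1+o(1)],\qquad\epsilon\to0.\tag{12}$$

*If $\delta$ is arbitrary and (11) is not assumed, the same holds with probability one for the perturbation*

$$\delta+\sum_{\ell=4,8,\dots}c_\ell\,\frac{|0\rangle\langle\ell|+|\ell\rangle\langle0|}{\ell!},\tag{13}$$

*where the $c_\ell$ are independent and uniformly distributed in an arbitrarily small fixed interval.*

As an example, add to the contact term a forward-scattering interaction between electrons separated by $b$ along the axes of a square lattice:

$$\gamma({\bf r},0)=-e^{-r^2/2}\,[1+\epsilon(\cos bx+\cos by)].\tag{14}$$

For $\epsilon>0$ the potential is purely attractive. Here $\delta$ is half the sum of the projectors on the four coherent states $|i^j\alpha\rangle$, with $\alpha=b/2$. For $\ell$ divisible by four,

$$\delta_{m,m+\ell}=\frac{2e^{-\alpha^2}\alpha^{2m+\ell}}{\sqrt{m!\,(m+\ell)!}}.$$

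The sum in (11) is at most $(e^{\alpha^4/\ell}-1)|\delta_{0\ell}|^2$, and $\ln|\delta_{0\ell}|=O(\ell\ln\ell)$. So Eq. (12) applies for every $b>0$.

The proof starts from the linearized equation

$$\dot w=u\star w+w\star u-2uw\equiv aKw,\qquad w(0)=\delta.\tag{15}$$

We first show that $w$ grows as $e^{I}$, and then that it does not concentrate in $\bf z$. These two facts allow us to follow the nonlinear solution until a criterion for divergence is met. Throughout, $C$ and $c$ are positive constants, and $o(1)$ refers to $t\to\infty$ unless stated otherwise.

The operator $K$ is self-adjoint and becomes semiclassical at large $t$. Let ${\bf Z}^+$ and ${\bf Z}^-$ denote left and right $\star$-multiplication by $\bf z$. They form two mutually commuting canonical pairs, and $({\bf Z}^++{\bf Z}^-)/2$ is ordinary multiplication by $\bf z$. For a function $p({\bf y}^+,{\bf y}^-)=\int e^{i\zeta\cdot y}d\mu(\zeta)$, where $\mu$ is a finite complex measure on $\mathbb R^4$, define $\hat p=\int e^{i\zeta\cdot Z/R}d\mu(\zeta)$. Two standard properties hold in operator norm:

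$$\hat p_1\hat p_2=\widehat{p_1p_2}+o(1),\qquad p\ge0\ \Rightarrow\ \hat p\ge-o(1).\tag{16}$$

The first follows by dominated convergence, since multiplying two exponentials produces only a phase of order $|\zeta_1||\zeta_2|/R^2$. For the second, insert the factor $e^{-\zeta^2/4R^2}$ into the integral. This changes $\hat p$ by $o(1)$ and turns it into an integral of coherent-state projectors with the nonnegative weight $p$ [5].

We have $t\,\partial_tf({\bf z}/R)=h({\bf z}/R)$, where $h({\bf y})=\frac23y^2(1-y^2)_+$. The Fourier transforms of $f$ and $h$ are integrable. With $\bar{\bf y}=({\bf y}^++{\bf y}^-)/2$, Eqs. (9) and (10) give

$$\begin{aligned}K&=\hat\sigma+o(1),&\sigma&=f({\bf y}^+)+f({\bf y}^-)-2f(\bar{\bf y}),\\ t\dot K&=\hat\sigma_1+o(1),&\sigma_1&=h({\bf y}^+)+h({\bf y}^-)-2h(\bar{\bf y}).\end{aligned}\tag{17}$$

We need two inequalities for these functions. Write $G_\eta({\bf y})=e^{-y^2/\eta}$. The first inequality, valid for $0<\eta\le1$, is

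$$1-\sigma\ge\eta\,[1-G_\eta({\bf y}^+)]\,[1-G_\eta({\bf y}^-)].\tag{18}$$

Indeed, $f$ decreases with $|{\bf y}|$, so $f(\bar{\bf y})\ge\min f({\bf y}^\pm)$ and hence $\sigma\le\max f({\bf y}^\pm)$. It remains to note that $1-f\ge\min(1,y^2)\ge\eta(1-G_\eta)$. In particular, Eqs. (16) and (18) give $K\le1+o(1)$.

The second inequality holds for each $\theta\in(\frac12,1)$, with constants that depend on $\theta$:

$$\sigma_1+C(\sigma-\theta)^2+CG_1({\bf y}^-)\ge c.\tag{19}$$

If $|{\bf y}^-|\le3$ or $|\sigma-\theta|\ge(1-\theta)/2$, it is enough to take $C$ large, because $\sigma_1$ is bounded. Otherwise $\sigma>0$ forces $|{\bf y}^+|<1$, and then $|\bar{\bf y}|>1$. In this case $\sigma=f({\bf y}^+)$ stays away from both 0 and 1, so $\sigma_1=\frac23\sqrt\sigma\,(1-\sqrt\sigma)\ge c$.

For any nonzero solution $w$ of the equation in (15), let $\langle\cdot\rangle$ denote the expectation value in the state $w/\|w\|$, and put $q=\langle K\rangle$. As in the method of logarithmic convexity [7], differentiation gives

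$$\frac{d\ln\|w\|}{dt}=aq,\qquad\dot q=\langle\dot K\rangle+2a\langle(K-q)^2\rangle.\tag{20}$$

Since $u$ is isotropic, $U$ is diagonal, with eigenvalues $V_m$. The mutually orthogonal sectors spanned by $|m\rangle\langle m+\ell|$, $m\ge0$, evolve independently.

Consider a solution in sector $\ell$. The operator with symbol $G_1({\bf z}/R)$ has the eigenvalues $(1+R^{-2})^{-1}[(R^2-1)/(R^2+1)]^n\le e^{-2n/R^2}$. Acting from the right in this sector, it has expectation value at most $e^{-2\ell/R^2}$. Therefore, at any instant when $q=\theta$, Eqs. (16), (17), (19), and (20) give

$$t\dot q\ge c-o(1)-Ce^{-2\ell/R^2}+(2at-C)\langle(K-\theta)^2\rangle.\tag{21}$$

The $o(1)$ term is uniform in $\ell$, and $at\to\infty$. Thus there are $t_0$ and $\Lambda$ such that $q$ cannot cross $\theta$ downward while $t\ge t_0$ and $\Lambda R^2\le\ell$. Because $V_0=\langle2e^{-z^2},u\rangle=a[1+o(1)]$, we may also require $V_0(t_0)>\theta a(t_0)$.

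On the fixed interval $[0,t_0]$, consider $e_\ell=|0\rangle\langle\ell|$. It satisfies

$$aKe_\ell=(V_0+V_\ell)e_\ell-2ue_\ell .$$

As $\ell\to\infty$, we have $V_\ell\to0$ uniformly on this interval. Also $\|ue_\ell\|\le\|u\|\,\|e_\ell\|_\infty\to0$, since $|e_\ell|=2(2z^2)^{\ell/2}e^{-z^2}/\sqrt{\ell!}\le C\ell^{-1/4}$. An initial condition $e_\ell+o(1)$ therefore evolves into $\exp(\int_0^{t_0}V_0\,dt)\,e_\ell+o(1)$, where $o(1)$ now refers to $\ell\to\infty$. This state has $q(t_0)>\theta$.

By the first condition in (11), the component of $\delta$ in sector $\ell$ is $\delta_{0\ell}[e_\ell+o(1)]$. Hence, for all large $\ell$ in the sequence,

$$\|w(t)\|\ge c\,|\delta_{0\ell}|\,e^{\theta I(t)}\qquad\text{if }t\ge t_0\text{ and }\Lambda R^2\le\ell.\tag{22}$$

For a given $t$, choose the smallest such $\ell$. Then $\ell^2=O(R^4)=O(I)$, so $\ln|\delta_{0\ell}|=o(I)$. Letting $\theta\to1$ and using $K\le1+o(1)$, we obtain

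$$\ln\|w(t)\|=[1+o(1)]\,I(t).\tag{23}$$

Equation (23) also holds almost surely for the perturbation (13). Fix $\theta$ and define $t_\ell$ by $\Lambda R^2(t_\ell)=\ell$. The component of $w(t_\ell)$ in sector $\ell$ has the form $w'+c_\ell w''$, where $w'$ and $w''$ are not random and $\|w''\|\ge ce^{\theta I(t_\ell)}/\ell!$. Its norm is below $\|w''\|/\ell^2$ only when $c_\ell$ lies in an interval of length at most $2/\ell^2$. By the Borel–Cantelli lemma, this happens for finitely many $\ell$. Thus $\ln\|w\|\ge[\theta-o(1)]I$ at the times $t_\ell$. The bound extends to all $t$, because $t_{\ell+4}/t_\ell\to1$ and $K$ is bounded. Finally, let $\theta\to1$ along a sequence. The rest of the proof uses no property of $\delta$ other than Eq. (23).

From now on $q$ refers to the whole solution $w$. Let us show that

$$q\to1.\tag{24}$$

We know that $q\le1+o(1)$, and Eqs. (17) and (20) give $\dot q\ge-C/t$. Suppose that $q(t_n)\le1-\eta$ along a sequence $t_n\to\infty$. Then $q\le1-\eta/2$ on each interval $[e^{-\eta/2C}t_n,t_n]$. These intervals carry a fixed fraction of $I(t_n)$, which contradicts Eq. (23).

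Next we show that the perturbation does not concentrate:

$$\|w\|_\infty=o(R)\,\|w\|.\tag{25}$$

Fix $\eta\in(0,1]$, and let $G$ be the operator with symbol $G_\eta({\bf z}/R)$. For large $t$ we have $0\le G\le1$ and $\|G\|=\sqrt\eta R/2$. Put $w^\perp=(1-G)w(1-G)$, where the products are operator products. By Eqs. (16), (18), and (24),

$$\|w^\perp\|^2\le\langle w,w^\perp\rangle\le\eta^{-1}[1-q+o(1)]\,\|w\|^2=o(1)\|w\|^2.$$

The remainder $w-w^\perp=Gw+(1-G)wG$ has trace norm at most $\sqrt\eta R\|w\|$. Since $\|U\|_{\rm op}=O(a)$ and $\|u\|=O(\sqrt a)=O(aR)$, Eq. (9) gives

$$\|u\star w+w\star u\|_\infty\le[C\sqrt\eta+o(1)]\,aR\|w\|.$$

As $\eta$ is arbitrary, the left-hand side is $o(aR)\|w\|$. Furthermore $u\ge-o(a)$, because $u_*\ge0$. Equation (15) then shows that $P=|w({\bf z})|/R\|w\|$ obeys $\dot P\le-[1-o(1)]aP+o(a)$, uniformly in $\bf z$. This proves Eq. (25).

Let us now turn to the nonlinear solution $v$ with $v(0)=u(0)+\epsilon\delta$. We use a bootstrap of the kind familiar from the theory of nonlinear instability [8]. Write

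$$v=u+\phi,\qquad\phi=\epsilon w+\chi,\qquad s=|\epsilon|\,\|w\|,$$

so that

$$\dot\chi=aK\chi+B(\phi),\qquad\chi(0)=0.$$

We choose, in this order, a large number $M$, a number $\beta\ll M^{-2}$, a large time $t_1$, and a small $\epsilon$. The constants $C$ below do not depend on these choices. By Eqs. (24) and (25), $t_1$ can be taken so that for $t\ge t_1$

$$q\ge0.9,\quad K\le q+0.1,\quad-2u\le0.1a,\quad\|w\|_\infty\le\beta^2R\|w\|,\quad R\ge\beta^{-2}.$$

Define $\tau>t_1$ by $s(\tau)=M/\sqrt\tau$. Equation (23) gives

$$I(\tau)=[1+o(1)]\ln(1/|\epsilon|),\qquad\epsilon\to0.\tag{26}$$

On $[t_1,\tau]$ the function $Rs$ grows at a logarithmic rate of at least $0.9a$, and $Rs\le MR/\sqrt t=\sqrt2Ma$.

Introduce the ratios $X=\|\chi\|/s$ and $Y=\|\chi\|_\infty/Rs$. At $t=t_1$ both are $O(\epsilon)$, by smooth dependence on the initial data. Suppose that $X\le\beta$ and $Y\le\sqrt\beta$ up to some time $t\le\tau$. Using Eq. (9) and $\phi^2=\epsilon w(\epsilon w+2\chi)+\chi^2$, we find

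$$\|B(\phi)\|\le8\beta^{3/2}Rs^2,\qquad\|B(\phi)\|_\infty\le12\beta R^2s^2.\tag{27}$$

In addition, $\|u\star\chi+\chi\star u\|_\infty\le4\|u\|\,\|\chi\|\le C\beta aRs$. Therefore

$$\dot X\le0.1aX+8\beta^{3/2}Rs,\qquad\dot Y\le-0.8aY+CM\beta a,$$

where the second inequality is obtained at each $\bf z$ before taking the supremum. Integration gives

$$X\le O(\epsilon)\,e^{0.1I(\tau)}+15M\beta^{3/2},\qquad Y\le O(\epsilon)+CM\beta.$$

In view of Eq. (26), these bounds are below $\beta/2$ and $\sqrt\beta/2$, respectively. So the assumed bounds persist, and $v$ remains finite up to $t=\tau$.

At $t=\tau$ the perturbation is still small compared with $u$. Nevertheless, it already forces a divergence. Like the one-loop equations for coupled chains [9], Eq. (8) is a gradient flow. Its potential is

$$E(v)=-\frac13\langle v,B(v)\rangle=\frac13\left(\int v^3\,\frac{d^2z}{2\pi}-{\rm Tr}\,V^3\right).$$

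With $N=\|v\|^2$, we have

$$\dot N=-6E,\qquad\dot E=-\|\dot v\|^2\le-9E^2/N,\tag{28}$$

where the last step is the Cauchy–Schwarz inequality. Hence $(N^{-1/2})^{\textstyle\cdot}=3EN^{-3/2}$ is nonincreasing, which is Levine's concavity argument [10]. If $E<0$ at some instant, the solution diverges within a further time $N/3|E|$.

Since $E$ is cubic,

$$E(v)=E(u)-\langle\dot u,\phi\rangle-\tfrac12a\langle\phi,K\phi\rangle+E(\phi).$$

At $t=\tau$, where $as^2=M^2a/\tau$, Eqs. (10) and (27) give

$$\begin{aligned}|E(u)|&\le Ca/\tau,&|\langle\dot u,\phi\rangle|&\le CM\sqrt a\,\tau^{-3/2}=o(a/\tau),\\ \langle\phi,K\phi\rangle&\ge(0.9-C\beta)s^2,&|E(\phi)|&\le CM\beta^{3/2}as^2.\end{aligned}$$

Thus $E(v)\le-M^2a/4\tau$ for large $M$, while $N\le Ca$. The divergence time $t_c=\pi\xi_c$ consequently satisfies

$$\tau<t_c\le\tau\,(1+C/M^2).\tag{29}$$

Because $M$ is arbitrary, Eqs. (26) and (29) give $\frac32\Gamma_0\xi_c^{2/3}=[1+o(1)]\ln(1/|\epsilon|)$. With $\Gamma_0=(3\pi^2)^{1/3}$ this is Eq. (12), and the proof is complete.

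The mechanism can be read from the growing mode $|0\rangle\langle\ell|$. A pair with relative angular momentum $\ell\gg R^2$ hardly feels the interaction. Anisotropy converts it into a pair with zero angular momentum, and so acts on the latter as an external pairing field. The pair susceptibility grows as $e^{2I}=\exp(3\Gamma_0\xi^{2/3})$ [2], and Eq. (12) is, to logarithmic accuracy, the point where it reaches $\epsilon^{-2}$. Harmonics with $\ell$ of order $\xi^{1/3}$ take part. An integration that stops at finite $\xi$, or keeps a fixed number of harmonics, therefore cannot establish stability.

In a finite sample there is a related statement that does not need Eq. (10). On a square torus with $N_\phi\ge2$ flux quanta, the integral in Eq. (1) becomes a sum over a periodic $N_\phi\times N_\phi$ lattice with spacing $(2\pi/N_\phi)^{1/2}$. Then *almost every real even initial vertex diverges at finite $\xi$*.

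Indeed, the kernel vanishes for ${\bf r}'=0,\pm{\bf r},2{\bf r}$. Hence $\partial_\xi\gamma({\bf r})$ does not depend on $\gamma(\pm{\bf r})$, and the flow preserves volume in the space of vertices. By Eq. (28), a solution that never diverges has $E\ge0$ and a nonincreasing norm. The set of such vertices inside any ball centered at zero is thus mapped into itself. By Poincaré's theorem, almost all of its points are recurrent. Since $E$ decreases strictly along nonstationary solutions, recurrent points are stationary. Stationary points are zeros of a nonzero polynomial and have measure zero. This argument gives no estimate uniform in $N_\phi$, whereas Eq. (12) refers to the infinite system.

In conclusion, the squeezing solution is given by Eq. (4), and it is unstable even when magnetic translations are conserved. If an isotropic metal follows this solution, a generic weak anisotropy makes the vertex diverge at

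$$T_c=\omega_c\exp\left[-(2\pi)^3v_Fl_H^2\,\xi_c/|g|\right],$$

with $\xi_c$ given by Eq. (12). The leading term of $\xi_c$ does not depend on the form of the anisotropy, and it grows only as $\ln^{3/2}(1/|\epsilon|)$. The non-Fermi liquid is then an intermediate-temperature regime above $T_c$. As usual in parquet theory, we interpret the divergence as a phase transition. The order that develops below $T_c$ is not determined by the present analysis.

---

[1] A. A. Abrikosov, J. Low Temp. Phys. **2**, 37 (1970); S. A. Brazovskii, Sov. Phys. JETP **34**, 1286 (1972).

[2] V. M. Yakovenko, arXiv:cond-mat/9205008; Phys. Rev. B **47**, 8851 (1993).

[3] N. Manoj, V. Peri, and J. Alicea, *Non-Fermi liquid and Weyl superconductivity from the weakly interacting 3D electron gas at high magnetic fields*, arXiv:2602.11396.

[4] G. I. Barenblatt, Prikl. Mat. Mekh. **16**, 679 (1952).

[5] G. B. Folland, *Harmonic Analysis in Phase Space* (Princeton University Press, 1989).

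[6] B. Yang, Z.-X. Hu, C. H. Lee, and Z. Papić, Phys. Rev. Lett. **118**, 146403 (2017).

[7] S. Agmon and L. Nirenberg, Commun. Pure Appl. Math. **20**, 207 (1967).

[8] Y. Guo and W. A. Strauss, Commun. Pure Appl. Math. **48**, 861 (1995).

[9] W. Chen *et al.*, *Potential flow of renormalization group in quasi-one-dimensional systems*, arXiv:cond-mat/0306159.

[10] H. A. Levine, Arch. Ration. Mech. Anal. **51**, 371 (1973).
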